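\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath,amsfonts,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\SCAL}{{\cdot}}
\newcommand{\DIV}{\nabla\!{\cdot}}
\newcommand{\GRAD}{\nabla}
\newcommand{\GS}{\nabla_{\Sigma}}
\newcommand{\Real}{\mathbb R}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\ue}{\textup{\textsf{u}}}
\newcommand{\De}{\textup{D}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bX}{{\bf X}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}

\title{The Exact Order of the Regularization Error for Total Variation Flows}
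\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error committed when $|\GRAD u|$ is replaced by
$\sqrt{\epsilon^2+|\GRAD u|^2}$ in the total variation flow. The known bound is
$\calO(\epsilon^{1/2})$. We prove that, for initial data of bounded variation, the
$L^\infty(L^2)$-error is $\calO(\epsilon^{2/3})$ in dimensions $d\le3$ and
$\calO(\epsilon^{(d+1)/(2d)})$ in dimensions $d\ge3$. For square integrable data the order is
$\min\{2/3,d/(2d-1)\}$, up to a logarithm if $d\le2$. Examples show that none of these
exponents can be increased. The estimate for data of bounded variation also holds for the
implicit Euler scheme, uniformly in the time step, and for total variation minimization.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\Omega\subset\Real^d$ be a bounded domain with outer unit normal $\bn$. We study how the
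solution of
\begin{equation}
  \begin{dcases}
    \partial_t\ue_\epsilon=\DIV\left(\frac{\GRAD\ue_\epsilon}
    {\sqrt{\epsilon^2+|\GRAD\ue_\epsilon|^2}}\right), & \text{in }\Omega\times(0,T),\\
    \GRAD\ue_\epsilon\SCAL\bn=0\ \text{ on }\partial\Omega, &
    \ue_\epsilon|_{t=0}=g\ \text{ in }\Omega,
  \end{dcases}
\label{eq:flow}
\end{equation}
depends on $\epsilon$. For $\epsilon=0$ this is, formally, the total variation (TV) flow, whose
solution we denote by $\ue$. It is a basic model in image processing and in the theory of
faceted crystals \cite{ACM,GG,ROF}. Since it is singular where the gradient vanishes, many
numerical methods solve \eqref{eq:flow} with a small $\epsilon>0$ instead
\cite{AV,BDN,DLZ,FP}.

The price of this replacement was estimated by Feng, von Oehsen and Prohl \cite{FOP}:
\begin{equation}
  \|\ue-\ue_\epsilon\|_{L^\infty(L^2)}\le c\,\epsilon^{1/2}.
\label{eq:half}
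\end{equation}
Bartels, Nochetto and Salgado \cite{BNS} pointed out that it is not understood how $\epsilon$
should be tied to the discretization parameters, and this is one of their two reasons for
avoiding regularization. Their comparison with regularized flows rests on \eqref{eq:half}, and
the customary choice $\epsilon=h$ on a mesh of size $h$ rests on \eqref{eq:half} or its stationary
analogue; see, e.g., \cite{BK}. Convergence without a rate is now known for very general
perturbations of the energy \cite{Tolle}, but we are not aware of any published improvement of
the exponent in \eqref{eq:half}.

A comparison of energies cannot give one. The TV flow develops facets, and on a facet the two
energy densities do differ by $\epsilon$. We show that the exponent $1/2$ is nevertheless not
the right one in any dimension, and we find the right ones. Set
\begin{equation}
  \gamma=\min\left\{\frac23,\frac{d+1}{2d}\right\},\qquad
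  \gamma'=\min\left\{\frac23,\frac{d}{2d-1}\right\}.
\label{eq:exponents}
\end{equation}
For $T=1$, let $\calE_{L^2}(\epsilon)$ be the supremum of
$\|\ue-\ue_\epsilon\|_{L^\infty(L^2)}$ over all data with $\|g\|_{L^2}\le1$, and let
$\calE_{BV}(\epsilon)$ be the supremum over those that also satisfy $|\De g|(\Omega)\le1$. We
prove that, for small $\epsilon$,
\begin{equation}
  c^{-1}\epsilon^{\gamma}\le\calE_{BV}(\epsilon)\le c\,\epsilon^{\gamma},\qquad
  c^{-1}\epsilon^{\gamma'}\le\calE_{L^2}(\epsilon)\le c\,\epsilon^{\gamma'}
  \begin{cases}|\log\epsilon|^{1/6},&d\le2,\\1,&d\ge3.\end{cases}
\label{eq:main}
\end{equation}
The upper bounds hold on convex domains, $\calC^2$ domains and planar polygons. The lower
bounds hold on cubes, and on every such domain if $d\ge3$. For $d\le3$ the order $2/3$ is
attained by a single smooth datum.

The idea behind the upper bounds is the following. The error is generated where
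$\GRAD\ue_\epsilon$ is small. There the diffusion is strong, so the error is nearly constant on
sets of substantial measure. We therefore test the error equation with a monotone function of
the error which is flat wherever the distribution of the error is concentrated. The source
terms on the remaining levels are absorbed by the diffusion, by means of a Sobolev inequality
on the graph of $\ue_\epsilon/\epsilon$. No regularity of $\ue$ or of its facets is used.

The plan of the paper is as follows. Section~\ref{sec:notation} fixes the notation and
constructs the test function. Section~\ref{sec:TV} recalls the flows and their time
discretization. The absorption inequality, which is the core of the argument, is proved in
Section~\ref{sec:graph}, and the upper bounds follow in Section~\ref{sec:error}.
Section~\ref{sec:sharp} contains the examples that give the lower bounds. In
Section~\ref{sec:ROF} we apply the results to total variation minimization.

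\section{Notation and Preliminaries}
\label{sec:notation}
The inner product and norm of $L^2(\Omega)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We
write $|E|$ for the Lebesgue measure of a set, $\chi_E$ for its characteristic function, and
$a^+=\max\{a,0\}$. For functions of bounded variation we refer to \cite{AFP}. The second
fundamental form of a boundary is denoted by $\II$.

We call a bounded Lipschitz domain $\Omega$ \emph{admissible} if there are smooth domains
$\Omega_j\Subset\Omega$, which eventually contain any given compact subset of $\Omega$, and a
vector field $\bX\in\calC^1(\Real^d)$ such that
\begin{equation}
  \bX\SCAL\bn\ge1\ \text{ on }\partial\Omega_j,\qquad
  \sup_j\int_{\partial\Omega_j}|\II|\diff S<\infty.
\label{eq:admissible}
\end{equation}
Domains of class $\calC^2$ are admissible, and so are planar Lipschitz polygons, as one sees by
rounding the corners. For a convex domain take $\Omega_j$ convex and $\bX$ radial, and recall
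that the total mean curvature of convex bodies is monotone under inclusion. From now on $\Omega$
is admissible. Unless stated otherwise, $c$ denotes a constant that depends only on $d$, an
upper bound for $|\Omega|$, the field $\bX$ and the supremum in \eqref{eq:admissible}.

A problem on an interval $\Omega$ is the same as the problem on the rectangle
$\Omega\times(0,1)$ with data independent of the second variable. In proving the upper bounds we
may therefore assume $d\ge2$.

\subsection{A Shrinkage Operator}
\label{sub:shrink}
Let $\calK$ be the set of functions $x\mapsto\int_\Omega\omega(x,y)\diff y$, where
$\omega(x,y)=-\omega(y,x)$ and $|\omega|\le1$. It is convex and weakly compact in $L^2(\Omega)$.
For $\delta>0$ let $P_{\delta\calK}$ be the projection onto $\delta\calK$ and define
$R_\delta w=w-P_{\delta\calK}w$. Then $R_\delta$ is the gradient of the convex functional
$\frac12\|R_\delta w\|^2=\frac12\dist(w,\delta\calK)^2$, and
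\begin{equation}
  |w-R_\delta w|\le\delta|\Omega|.
\label{eq:close}
\end{equation}
The operator $R_\delta$ is the proximal map of $\frac\delta2\iint|w(x)-w(y)|$. Its discrete
version is used for convex clustering, where property (ii) below corresponds to the fact that
clusters do not split \cite{HJBV}.

Given $\sigma>0$, we say that $s\in\Real$ is a \emph{$\sigma$-sparse level} of a function $f$ if
\[
  |\{|f-s|<a\}|\le\sigma a\qquad\forall a>0.
\]

\begin{lemma}[Properties of $R_\delta$]
\label{lem:shrink}
Let $w$ be Lipschitz and $r=R_\delta w$.
\begin{enumerate}[(i)]
\item $r=\vartheta(w)$ for a nondecreasing, $1$-Lipschitz function $\vartheta:\Real\to\Real$.
\item $R_{2\delta}w=R_\delta r$.
\item For a.e.\ $x$ with $\GRAD r(x)\ne0$, the value $w(x)$ is a $(2/\delta)$-sparse level of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi\in\calK$ has kernel $\omega$, then
$\langle\xi,r\rangle=\frac12\iint\omega(x,y)(r(x)-r(y))$. By the variational characterization of
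the projection, $r=R_\delta w$ if and only if there is an antisymmetric $\omega$ with
$|\omega|\le1$ such that
\begin{equation}
  w=r+\delta\int_\Omega\omega(\cdot,y)\diff y,\qquad
  \omega(x,y)=1\ \text{ a.e.\ on }\{r(x)>r(y)\}.
\label{eq:kernel}
\end{equation}

(i) The function $F(b)=|\{r<b\}|-|\{r>b\}|$ is nondecreasing. If $\bar F$ is the maximal monotone
graph obtained by filling in its jumps, then \eqref{eq:kernel} gives $w\in r+\delta\bar F(r)$ a.e.
Take $\vartheta=(I+\delta\bar F)^{-1}$.

(ii) Let $r'=R_\delta r$, with kernel $\omega'$. By (i), $r'(x)>r'(y)$ implies $r(x)>r(y)$. Hence
\eqref{eq:kernel} holds with $r'$, $2\delta$ and $(\omega+\omega')/2$ in place of $r$, $\delta$
and $\omega$.

(iii) The gradient of $r$ vanishes a.e.\ on each of its countably many level sets of positive
measure. We may thus assume that $b=r(x)$ satisfies $|\{r=b\}|=0$ and that
$s:=w(x)=b+\delta F(b)$. For $E\subset\{r>b\}$, \eqref{eq:kernel} yields
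\[
  \int_E(w-s)\ge\delta\int_E\int_\Omega\big(\omega(x',y)-\sgn(b-r(y))\big)\diff y\diff x'
  =\delta\int_E\int_{\{r>b\}}(\omega+1)\ge\delta|E|^2.
\]
In the last step we restricted the integral to $E\times E$ and used antisymmetry. With
$E=\{r>b,\ |w-s|<a\}$ we obtain $|E|\le a/\delta$. The set $\{r<b\}$ is treated in the same way.
\end{proof}

\subsection{A Scale Function}
The next lemma attaches a length scale to every level. A stopping rule of this kind was used by
Weidl \cite{Weidl} for one-dimensional Schr\"odinger operators.

\begin{lemma}[Choice of scales]
\label{lem:scale}
Let $\nu\ne0$ be a finite positive measure on $\Real$ with compact support, and let $\sigma>0$.
There is a $1$-Lipschitz function $\lambda:\Real\to(0,\infty)$ such that
\[
  \lambda(s)\,\nu\big((s-\lambda(s),s+\lambda(s))\big)\le\sigma\quad\forall s,\qquad
  \int_\Real\frac{\diff s}{\lambda(s)^2}\le\frac{12\,\nu(\Real)}\sigma.
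\]
\end{lemma}
\begin{proof}
Set $\lambda(s)=\sup\{a>0:a\,\nu((s-a,s+a))\le\sigma\}$. This function is $1$-Lipschitz and
satisfies the first inequality. It is bounded below by $\sigma/\nu(\Real)$ and by the distance
to the support of $\nu$, and $\nu([s-\lambda(s),s+\lambda(s)])\ge\sigma/\lambda(s)$.

Let $S_0=\Real$. As long as the closed set $S_{j-1}$ is not empty, let $s_j$ minimize $\lambda$
on it, and put $\lambda_j=\lambda(s_j)$ and $S_j=\{s\in S_{j-1}:|s-s_j|\ge3\lambda(s)\}$. For
$j>i$ we have $|s_j-s_i|\ge3\lambda_j>\lambda_i+\lambda_j$. The intervals
$[s_j-\lambda_j,s_j+\lambda_j]$ are therefore disjoint, and $\sum_j\sigma/\lambda_j\le\nu(\Real)$.
They meet the support of $\nu$ and their lengths are bounded below, so the process stops. On
$S_{j-1}\setminus S_j$ we have $\lambda(s)\ge\max\{\lambda_j,|s-s_j|/3\}$, so this set
contributes at most $12/\lambda_j$ to the integral.
\end{proof}

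\section{The Total Variation Flow and its Regularization}
\label{sec:TV}
For $\epsilon\ge0$ and $w\in L^2(\Omega)\cap BV(\Omega)$ let
\[
  \Psi_\epsilon(w)=\int_\Omega\sqrt{\epsilon^2+|\De w|^2}
\]
be the total variation of the vector measure $(\De w,\epsilon\diff x)$, and let
$\Psi_\epsilon=+\infty$ on the rest of $L^2(\Omega)$. This functional is convex and lower
semicontinuous, and $\Psi_0\le\Psi_\epsilon\le\Psi_0+\epsilon|\Omega|$. By the solution of
\eqref{eq:flow} we mean its subgradient flow: $\ue_\epsilon(0)=g$ and, for a.e.\ $t$,
\begin{equation}
  \langle\partial_t\ue_\epsilon,\ue_\epsilon-w\rangle+\Psi_\epsilon(\ue_\epsilon)
  \le\Psi_\epsilon(w)\qquad\forall w\in L^2(\Omega).
\label{eq:evi}
\end{equation}
Given $\dt>0$, set $t^k=k\dt$. The implicit Euler scheme is
\begin{equation}
  u_\epsilon^0=g,\qquad u_\epsilon^k=\operatorname*{argmin}_w
  \Big\{\Psi_\epsilon(w)+\frac1{2\dt}\|w-u_\epsilon^{k-1}\|^2\Big\}.
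\label{eq:euler}
\end{equation}
We drop the index when $\epsilon=0$.

We use the following standard facts \cite{ACM,Brezis}. The flows are contractions in $L^2$, and
they do not increase the $L^2$- or the $L^\infty$-norm. The energy decreases, so that $w=0$ in
\eqref{eq:evi} gives $t\,\Psi_0(\ue(t))\le\frac12\|g\|^2$. As $\dt\to0$, the scheme converges to the
flow in $L^2$, uniformly on bounded time intervals. Finally, dividing $g$, $\epsilon$ and time by
the same positive constant divides the solutions by that constant.

\begin{proposition}[The classical estimate \cite{FOP}]
\label{prop:classical}
For every $g\in L^2(\Omega)$,
\[
  \|u^k-u_\epsilon^k\|^2\le2\epsilon|\Omega|t^k,\qquad
  \|\ue(t)-\ue_\epsilon(t)\|^2\le2\epsilon|\Omega|t.
\]
\end{proposition}
\begin{proof}
Let $e^k=u^k-u^k_\epsilon$. Testing the optimality condition of each scheme with the solution of
the other gives $\langle e^k-e^{k-1},e^k\rangle\le\epsilon|\Omega|\dt$. Sum over $k$, and then let
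$\dt\to0$.
\end{proof}

The following lemma allows us to work with smooth domains and data.

\begin{lemma}[Approximation of the domain]
\label{lem:domain}
Let $\epsilon\ge0$ and $g_j\to g$ in $L^2(\Omega)$. Let $u^k_{\epsilon,j}$ solve \eqref{eq:euler}
on $\Omega_j$ with datum $g_j$, and extend it by zero. Then $u^k_{\epsilon,j}\to u^k_\epsilon$ in
$L^2(\Omega)$ for every $k$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $k=1$. Let $\Phi_j$ and $\Phi$ be the functionals in
\eqref{eq:euler} on $\Omega_j$ and $\Omega$, with minimizers $v_j$ and $v$. Strong convexity gives
\[
  \Phi_j(v_j)+\frac1{2\dt}\|v_j-v\|^2_{L^2(\Omega_j)}\le\Phi_j(v)\to\Phi(v).
\]
Thus $v_j$ is bounded in $L^2(\Omega)$. Along any subsequence with weak limit $\tilde v$, lower
semicontinuity on compactly contained subdomains yields
$\liminf\Phi_j(v_j)\ge\Phi(\tilde v)\ge\Phi(v)$. Hence $v_j\to v$.
\end{proof}

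\section{Estimates on Graphs}
\label{sec:graph}
In this section $\Omega$ is one of the smooth domains $\Omega_j$, $\epsilon>0$, and
$v\in\calC^\infty(\bar\Omega)$ is any function with $\GRAD v\SCAL\bn=0$ on $\partial\Omega$. Define
\begin{equation}
  W=\sqrt{\epsilon^2+|\GRAD v|^2},\quad\bz=\frac{\GRAD v}W,\quad q=\frac\epsilon W,\quad
  H=\DIV\bz,\quad A=\frac{I-\bz\otimes\bz}W.
\label{eq:quantities}
\end{equation}
Let $\Sigma\subset\Real^{d+1}$ be the graph of $v/\epsilon$. Its unit normal is $(-\bz,q)$, its
mean curvature is $H$, and its inverse metric is $WA$. We identify functions on $\bar\Omega$ with
functions on $\Sigma$. The area element is $\diff\calH=\diff x/q$, so that
\begin{equation}
  a(f,\varphi):=\int_\Omega A\GRAD f\SCAL\GRAD\varphi\diff x
  =\frac1\epsilon\int_\Sigma q^2\,\GS f\SCAL\GS\varphi\diff\calH.
\label{eq:form}
\end{equation}

\subsection{The Jacobi Equation and the Sobolev Inequality}
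These two tools are familiar from gradient estimates for minimal graphs \cite{BDM,MS}. Given a
threshold $q_*>0$, define a measure on $\bar\Omega$ by
\begin{equation}
  \diff\mu=\Big(1+H^2+\tr\big((D\bz)^2\big)+(\bz\SCAL\GRAD H)^+\chi_{\{q>q_*\}}\Big)\diff x
  +|\II|\diff S.
\label{eq:mu}
\end{equation}
Here $\tr((D\bz)^2)=|A^{1/2}D^2vA^{1/2}|^2\ge0$, because $D\bz=AD^2v$.

\begin{lemma}[Jacobi inequality]
\label{lem:jacobi}
If $\varphi\ge0$ is Lipschitz and vanishes on $\{q\le q_*\}$, then
\begin{equation}
  \int_\Sigma\GS q\SCAL\GS\varphi\diff\calH\le\int_{\bar\Omega}\varphi\diff\mu.
\label{eq:jacobi}
\end{equation}
Moreover,
\begin{equation}
  \mu(\bar\Omega)\le c+2\|H\|^2+\int_{\{q>q_*\}}(\bz\SCAL\GRAD H)^+\diff x.
\label{eq:mass}
\end{equation}
\end{lemma}
\begin{proof}
We have $A\GRAD W=(\bz\SCAL\GRAD)\bz$, and the divergence of this field is
$\tr((D\bz)^2)+\bz\SCAL\GRAD H$. Since $\bz$ is tangent to $\partial\Omega$, its normal component
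is $-\II(\bz,\bz)$. From $\GRAD q=-q^2\GRAD W/\epsilon$ and \eqref{eq:form} we get, for every
Lipschitz $\varphi$,
\begin{align*}
  \int_\Sigma\GS q\SCAL\GS\varphi\diff\calH&=-a(W,\varphi)\\
  &=\int_\Omega\big(\tr((D\bz)^2)+\bz\SCAL\GRAD H\big)\varphi\diff x
  +\int_{\partial\Omega}\II(\bz,\bz)\varphi\diff S.
\end{align*}
This implies \eqref{eq:jacobi}. The choice $\varphi=1$ gives
$\int_\Omega\tr((D\bz)^2)\le\|H\|^2+c$, whence \eqref{eq:mass}.
\end{proof}

\begin{lemma}[Sobolev inequality]
\label{lem:sobolev}
For a Lipschitz function $\eta\ge0$ put
$\calN(\eta)=\int_\Sigma\big(|\GS\eta|^2+(1+H^2)\eta^2\big)\diff\calH$. Then
\[
  \|\eta\|^2_{L^2(\Sigma)}\le c\,\calH(\{\eta>0\})\,\calN(\eta)\ \text{ if }d=2,\qquad
  \|\eta\|^2_{L^{2d/(d-2)}(\Sigma)}\le c\,\calN(\eta)\ \text{ if }d\ge3.
\]
\end{lemma}
\begin{proof}
The Michael--Simon inequality \cite{MS} (see \cite{Brendle} for hypersurfaces with boundary)
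states that
\[
  \|\eta\|_{L^{d/(d-1)}(\Sigma)}\le c(d)\Big(\int_\Sigma(|\GS\eta|+|H|\eta)\diff\calH
  +\int_{\partial\Sigma}\eta\Big).
\]
The outer conormal of $\Sigma$ is $(\bn,0)$. The divergence theorem on $\Sigma$, applied to
$\eta\,(\bX,0)$, therefore bounds the boundary integral and gives
\[
  \|\eta\|_{L^{d/(d-1)}(\Sigma)}\le c\int_\Sigma\big(|\GS\eta|+(1+|H|)\eta\big)\diff\calH.
\]
For $d=2$ conclude by the Cauchy--Schwarz inequality. For $d\ge3$ first replace $\eta$ by
$\eta^{2(d-1)/(d-2)}$.
\end{proof}

\subsection{Absorption on Sparse Levels}
Set
\begin{equation}
  \theta=1,\ \ [\mu]=\mu(\bar\Omega)^{1/2}\ \text{ if }d=2,\qquad
  \theta=\frac2{d-1},\ \ [\mu]=\mu(\bar\Omega)\ \text{ if }d\ge3.
\label{eq:theta}
\end{equation}
In both cases $\theta\le1$ and $\gamma=(1+\theta)/(2+\theta)$.

\begin{proposition}[Absorption]
\label{prop:absorb}
Let $f$ be Lipschitz and let $Z$ be the set of its $\sigma$-sparse levels. Then
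\[
  \int_{\{f\in Z\}}q\diff x\le\frac14\int_\Sigma q^2|\GS f|^2\diff\calH
  +2q_*|\Omega|+c\,\sigma^\theta[\mu].
\]
\end{proposition}
\begin{proof}
Let $\tilde q=(q-q_*)^+$. The set $\{q\le2q_*\}$ contributes at most $2q_*|\Omega|$. Elsewhere
$q\diff x=q^2\diff\calH\le4\tilde q^2\diff\calH$. It is thus enough to show that, for every
$\Theta\ge1$,
\begin{equation}
  \int_{\{f\in Z\}}\tilde q^2\diff\calH\le c\,\Theta^{-2/d}\int_\Sigma q^2|\GS f|^2\diff\calH
  +c_\Theta\,\sigma^\theta[\mu],
\label{eq:goal}
\end{equation}
where only $c_\Theta$ depends on $\Theta$.

\emph{Step 1: Bands.} Let $\lambda:\Real\to(0,\infty)$ be $1$-Lipschitz; it will be chosen below.
For all $y\in\Real$,
\begin{equation}
  \int_{\{|s-y|\le\lambda(s)/4\}}\frac{\diff s}{\lambda(s)}\ge\frac13,\qquad
  \int_{\{|s-y|<\lambda(s)/2\}}\frac{\diff s}{\lambda(s)}\le3.
\label{eq:overlap}
\end{equation}
Indeed, the first set contains $\{|s-y|\le\lambda(y)/5\}$, where $\lambda(s)\le6\lambda(y)/5$. On
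the second set $|s-y|<\lambda(y)$ and $\lambda(s)>2\lambda(y)/3$.

Fix $s\in\Real$, write $\lambda=\lambda(s)$, and define
\begin{gather*}
  \rho=\min\{1,(2-4|f-s|/\lambda)^+\},\qquad P=\{x\in\bar\Omega:|f(x)-s|<\lambda/2\},\\
  X(s)=\int_{\{f\in Z,\ |f-s|\le\lambda/4\}}\tilde q^2\diff\calH,\qquad
  D=\int_\Sigma q^2|\GS\rho|^2\diff\calH\le\frac{16}{\lambda^2}\int_Pq^2|\GS f|^2\diff\calH.
\end{gather*}
We shall bound $X(s)$. We may assume that $[s-\lambda/4,s+\lambda/4]$ meets $Z$, since otherwise
$X(s)=0$. Then $|P|\le\sigma\lambda$. Let $p=\rho\tilde q$ and $m(Q)=\calH(\{p>Q\})$. As
$0\le p\le q\chi_P\le1$,
\begin{equation}
  X(s)\le2\int_0^1Q\,m(Q)\diff Q,\qquad Q\,m(Q)\le\int_0^\infty m\le|P|\le\sigma\lambda.
\label{eq:cake}
\end{equation}

\emph{Step 2: A logarithmic estimate.} For $Q>0$ put
\[
  \eta=Q\log(1+p/Q),\qquad b=Q/(Q+p),\qquad e=\tilde q\,\GS\rho.
\]
Then $\GS\eta=b\GS p$, $\GS(bp)=b^2\GS p$ and $\rho\GS\tilde q=\GS p-e$. The function
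$\varphi=\rho bp\le Q\chi_P$ is allowed in \eqref{eq:jacobi}, and a.e.
\begin{align*}
  \GS q\SCAL\GS\varphi&=(\GS p-e)\SCAL(b^2\GS p+be)\\
  &=|\GS\eta|^2+(1-b)\GS\eta\SCAL e-b|e|^2\ge\tfrac12|\GS\eta|^2-|e|^2.
\end{align*}
Hence $\int_\Sigma|\GS\eta|^2\diff\calH\le2D+2Q\mu(P)$. Furthermore $\eta^2\le Qp\le Qq\chi_P$, so
that $\int_\Sigma(1+H^2)\eta^2\diff\calH\le Q\mu(P)$. Altogether,
\begin{equation}
  \calN(\eta)\le2D+3Q\mu(P).
\label{eq:log}
\end{equation}
In the next two steps we split the integral in \eqref{eq:cake} at
$Q_1=\Theta\sigma\lambda^{1-d}$.

\emph{Step 3: The case $d=2$.} The function $(\eta-Q\log\frac32)^+$ vanishes outside
$\{p>Q/2\}$ and exceeds $Q\log\frac43$ on $\{p>Q\}$. Lemma~\ref{lem:sobolev} and \eqref{eq:log}
give $Q^2m(Q)\le c\,m(Q/2)\,(D+Q\mu(P))$. By \eqref{eq:cake},
\[
  X(s)\le2Q_1|P|+c|P|\Big(\frac D{Q_1}+\mu(P)\Big)
  \le\frac{2\Theta\sigma}\lambda|P|+\frac c\Theta\lambda^2D+c\,\sigma\lambda\,\mu(P).
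\]
Choose the constant function $\lambda=\mu(\bar\Omega)^{-1/2}$. Integration against
$\diff s/\lambda$ and \eqref{eq:overlap} yield \eqref{eq:goal}.

\emph{Step 4: The case $d\ge3$.} Choose $\lambda$ by Lemma~\ref{lem:scale}, with $\nu$ the image
of $\mu$ under $f$. Then $\mu(P)\le\sigma/\lambda$. Lemma~\ref{lem:sobolev} and \eqref{eq:log}
give $Q^2m(Q)^{1-2/d}\le c\,(D+Q\sigma/\lambda)$. We distinguish which of the two terms on the
right is larger, and use $m(Q)\le\sigma\lambda/Q$, to find
\[
  m(Q)\le c\,\frac D{Q^2}\Big(\frac{\sigma\lambda}Q\Big)^{2/d}
  +c\Big(\frac\sigma{\lambda Q}\Big)^{d/(d-2)}.
\]
Since $Q\le Q^\theta$ on $(0,1)$, we obtain from \eqref{eq:cake}
\begin{align*}
  X(s)&\le2\sigma\lambda\int_0^{Q_1}Q^{\theta-1}\diff Q
  +cD\int_{Q_1}^\infty\Big(\frac{\sigma\lambda}Q\Big)^{\frac2d}\frac{\diff Q}Q
  +c\int_{Q_1}^\infty Q^\theta\Big(\frac\sigma{\lambda Q}\Big)^{\frac d{d-2}}\diff Q\\
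  &\le c\,\Theta^{-2/d}\lambda^2D+c_\Theta\,\sigma^{1+\theta}/\lambda.
\end{align*}
Here we used $(d-1)\theta=2$. The last integral converges because
$1+\theta=\frac{d+1}{d-1}<\frac d{d-2}$. Integrate against $\diff s/\lambda(s)$, and use
\eqref{eq:overlap} and $\int\lambda^{-2}\le12\mu(\bar\Omega)/\sigma$. This gives \eqref{eq:goal}.
\end{proof}

\section{Error Estimates}
\label{sec:error}
We first estimate the regularization error of the scheme \eqref{eq:euler}, with constants
independent of $\dt$, and then pass to the flow.

\subsection{The Semidiscrete Scheme}
\label{sub:semi}
Until further notice, $\Omega$ is smooth as in Section~\ref{sec:graph},
$g\in\calC^\infty(\bar\Omega)$, $0<\epsilon\le1$ and $t^K\le1$. We write $v^k=u^k_\epsilon$ and
\[
  N=1+|\De g|(\Omega).
\]
For $\kappa>0$ and $F\in\calC^\infty(\bar\Omega)$, the capillarity problem
\[
  \kappa w-\DIV\big(\GRAD w/\sqrt{1+|\GRAD w|^2}\big)=F,\qquad\GRAD w\SCAL\bn=0,
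\]
has a classical solution up to the boundary \cite{Gerhardt}, which is smooth by Schauder theory.
Apply this to $w=v^k/\epsilon$. We find $v^k\in\calC^\infty(\bar\Omega)$ and
$\GRAD v^k\SCAL\bn=0$. If an index $k$ marks the quantities \eqref{eq:quantities} and
\eqref{eq:form} of $v^k$, then
\begin{equation}
  v^k-v^{k-1}=\dt\,H^k,\qquad k\ge1.
\label{eq:strong}
\end{equation}
Let $\mu^k$ be the measure \eqref{eq:mu} for $v^k$, with the threshold
\[
  q_*^k=\epsilon^{1/3}(t^k)^{-2/3}.
\]

\begin{lemma}[Bounds for the measures]
\label{lem:stability}
We have
\[
  \dt\sum_{k=1}^K\mu^k(\bar\Omega)\le cN,\qquad
  \dt\sum_{k=1}^Kt^k\mu^k(\bar\Omega)\le c\,(1+\|g\|^2+N\dt).
\]
\end{lemma}
\begin{proof}
Let $E_k=\Psi_\epsilon(v^k)$ and $B=\dt\sum_{k=0}^{K-1}E_k$. By convexity,
\[
  b^k:=W^{k-1}-W^k+\dt\,\bz^k\SCAL\GRAD H^k\ge0,\qquad
  \int_\Omega b^k+\dt\|H^k\|^2=E_{k-1}-E_k.
\]
In particular $E_k$ decreases, $B\le E_0\le cN$, and
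\begin{equation}
  \dt\sum_{k=1}^Kt^k\|H^k\|^2\le\sum_{k=1}^Kt^k(E_{k-1}-E_k)\le B.
\label{eq:weighted}
\end{equation}
Summing $\langle H^k,v^k\rangle+E_k\le\epsilon|\Omega|$ over $k$ shows that also
$B\le c\,(1+\|g\|^2+N\dt)$. Since $\dt(\bz^k\SCAL\GRAD H^k)^+\le b^k+(W^k-W^{k-1})^+$, estimate
\eqref{eq:mass} gives
\begin{equation}
  \dt\,\mu^k(\bar\Omega)\le c\dt+2(E_{k-1}-E_k)+I_k,\qquad
  I_k=\int_{\{q^k>q_*^k\}}(W^k-W^{k-1})^+.
\label{eq:muk}
\end{equation}
Clearly $I_1\le E_0$.

Let $k\ge2$. Where the integrand of $I_k$ is positive, $W^{k-1}<W^k<\epsilon/q_*^k$. The smallest
eigenvalue of the Hessian of $\xi\mapsto\sqrt{\epsilon^2+|\xi|^2}$ is
$\epsilon^2(\epsilon^2+|\xi|^2)^{-3/2}$. On the segment from $\GRAD v^{k-1}$ to $\GRAD v^k$ it is
thus at least $(q^k_*)^3/\epsilon=(t^k)^{-2}$. At such points
\[
  (W^k-W^{k-1})^2\le(t^k)^2\,(\bz^k-\bz^{k-1})\SCAL\GRAD(v^k-v^{k-1}),
\]
and the right-hand side is nonnegative everywhere. We integrate by parts and use
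\eqref{eq:strong} to get
\[
  I_k^2\le|\Omega|(t^k)^2\dt\,\langle H^{k-1}-H^k,H^k\rangle
  \le c\,\dt\,(t^k)^2\big(\|H^{k-1}\|^2-\|H^k\|^2\big).
\]
The Cauchy--Schwarz inequality, summation by parts and \eqref{eq:weighted} now yield
\[
  \Big(\sum_{k=2}^KI_k\Big)^2\le c\sum_{k=2}^K(t^k)^2\big(\|H^{k-1}\|^2-\|H^k\|^2\big)
  \le c\,\dt\sum_{k=1}^Kt^k\|H^k\|^2\le cB.
\]
Both assertions follow by summing \eqref{eq:muk} with the weights $1$ and $t^k$, respectively.
\end{proof}

Define $\Lambda=N$ if $d\ge3$, and
\begin{equation}
  \Lambda=\min\Big\{N,\ \big((1+\|g\|^2+N\dt)\log(1+N)\big)^{1/2}\Big\}\quad\text{if }d\le2.
\label{eq:Lambda}
\end{equation}
Then $\Lambda\ge\frac12$, and Lemma~\ref{lem:stability} implies
\begin{equation}
  \dt\sum_{k=1}^K[\mu^k]\le c\Lambda.
\label{eq:summu}
\end{equation}
For the second entry of the minimum, apply the Cauchy--Schwarz inequality with the weights
$t^k+1/N$ and note that $\dt\sum_{k=1}^K(t^k+1/N)^{-1}\le\log(1+N)$.

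The linearization of \eqref{eq:strong} is a uniformly elliptic Neumann problem with a positive
zeroth order coefficient. By Schauder theory and the implicit function theorem,
$\epsilon\mapsto v^k\in\calC^2(\bar\Omega)$ is continuously differentiable for $\epsilon>0$.

\begin{proposition}[Sensitivity with respect to $\epsilon$]
\label{prop:sensitivity}
The functions $\psi^k=\epsilon\,\partial_\epsilon v^k$ satisfy
$\|\psi^K\|\le c\,\epsilon^\gamma\Lambda^{1-\gamma}$.
\end{proposition}
\begin{proof}
We have $A\GRAD v=\epsilon^2\GRAD v/W^3$, and so
$\epsilon\,\partial_\epsilon\bz^k=A^k\GRAD(\psi^k-v^k)$. Thus $\psi^0=0$ and
\begin{equation}
  \langle\psi^k-\psi^{k-1},\varphi\rangle+\dt\,a^k(\psi^k,\varphi)=\dt\,a^k(v^k,\varphi)
\label{eq:linearized}
\end{equation}
for all Lipschitz $\varphi$. Take $\varphi=r_\delta^k:=R_\delta\psi^k$. By the convexity of
$\|R_\delta\cdot\|^2$, Lemma~\ref{lem:shrink}(i), and the bound
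$A\GRAD v\SCAL\GRAD v\le\epsilon q$, respectively,
\begin{gather*}
  2\langle\psi^k-\psi^{k-1},r_\delta^k\rangle\ge\|r^k_\delta\|^2-\|r_\delta^{k-1}\|^2,\qquad
  a^k(\psi^k,r^k_\delta)\ge a^k(r^k_\delta,r^k_\delta),\\
  2a^k(v^k,r^k_\delta)\le a^k(r^k_\delta,r^k_\delta)
  +\epsilon\int_{\{\GRAD r^k_\delta\ne0\}}q^k\diff x.
\end{gather*}
Summing over $k$ we arrive at
\begin{equation}
  Y(\delta):=\|r^K_\delta\|^2+\dt\sum_{k=1}^Ka^k(r^k_\delta,r^k_\delta)
  \le\epsilon\dt\sum_{k=1}^K\int_{\{\GRAD r^k_\delta\ne0\}}q^k\diff x.
\label{eq:Y}
\end{equation}
In particular $Y\le\epsilon|\Omega|$.

By Lemma~\ref{lem:shrink}(ii), $r^k_{2\delta}=R_\delta r^k_\delta$. By part (iii), the value of
$f=r^k_\delta/\epsilon$ is a $(2\epsilon/\delta)$-sparse level of $f$ a.e.\ on
$\{\GRAD r^k_{2\delta}\ne0\}$. Proposition~\ref{prop:absorb} and \eqref{eq:form} give
\[
  \epsilon\int_{\{\GRAD r^k_{2\delta}\ne0\}}q^k\diff x\le\frac14a^k(r^k_\delta,r^k_\delta)
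  +2\epsilon q_*^k|\Omega|+c\,\epsilon^{1+\theta}\delta^{-\theta}[\mu^k].
\]
Insert this into \eqref{eq:Y}, and use $\dt\sum_kq_*^k\le3\epsilon^{1/3}$ and \eqref{eq:summu}:
\[
  Y(2\delta)\le\tfrac14Y(\delta)+c\,\epsilon^{4/3}+c\,\epsilon^{1+\theta}\delta^{-\theta}\Lambda
  \qquad\forall\delta>0.
\]
Since $Y$ is bounded and $2^\theta/4\le1/2$, iteration over $\delta/2,\delta/4,\dots$ yields
$Y(\delta)\le c\,\epsilon^{4/3}+c\,\epsilon^{1+\theta}\delta^{-\theta}\Lambda$. By \eqref{eq:close},
\[
  \|\psi^K\|^2\le c\big(\delta^2+\epsilon^{4/3}+\epsilon^{1+\theta}\delta^{-\theta}\Lambda\big).
\]
Choose $\delta^{2+\theta}=\epsilon^{1+\theta}\Lambda$, that is,
$\delta=\epsilon^\gamma\Lambda^{1-\gamma}$, and recall that $\gamma\le2/3$.
\end{proof}

We now drop the smoothness assumptions.

\begin{theorem}[Regularization error of the semidiscrete flow]
\label{thm:semi}
Let $\Omega$ be admissible and $g\in L^2(\Omega)\cap BV(\Omega)$. For all $\epsilon>0$, $\dt>0$
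and $K\ge1$,
\begin{equation}
  \|u^K-u^K_\epsilon\|\le c\,\epsilon^\gamma\big(t^K+|\De g|(\Omega)\big)^{1-\gamma}.
\label{eq:semi}
\end{equation}
If $\epsilon\le1$ and $t^K\le1$, then also
\begin{equation}
  \|u^K-u^K_\epsilon\|\le c\,\epsilon^\gamma\Lambda^{1-\gamma}.
\label{eq:semiLambda}
\end{equation}
\end{theorem}
\begin{proof}
We begin with \eqref{eq:semiLambda} in the smooth setting. The number $\Lambda$ does not depend
on $\epsilon$, and $u^K_s\to u^K$ as $s\to0$ by Proposition~\ref{prop:classical}. Hence
Proposition~\ref{prop:sensitivity} gives
\[
  \|u^K-u^K_\epsilon\|\le\int_0^\epsilon\|\partial_su^K_s\|\diff s
  \le c\Lambda^{1-\gamma}\int_0^\epsilon s^{\gamma-1}\diff s.
\]
In general, take $g_j\in\calC^\infty(\Omega)$ with $g_j\to g$ in $L^2(\Omega)$ and
$\int_\Omega|\GRAD g_j|\to|\De g|(\Omega)$. The estimate holds for $g_j$ on $\Omega_j$ with a
constant independent of $j$, and Lemma~\ref{lem:domain} allows us to pass to the limit.

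To prove \eqref{eq:semi} we may assume, by scaling, that $t^K+|\De g|(\Omega)=1$. If
$\epsilon\le1$ use \eqref{eq:semiLambda} with $\Lambda\le2$. If $\epsilon>1$ use
Proposition~\ref{prop:classical} and $\gamma>1/2$.
\end{proof}

\subsection{The Flow}
\label{sub:flow}

\begin{theorem}[Regularization error of the TV flow]
\label{thm:flow}
Let $\Omega$ be admissible and let $\gamma,\gamma'$ be given by \eqref{eq:exponents}.
\begin{enumerate}[(i)]
\item If $g\in L^2(\Omega)\cap BV(\Omega)$, then for all $\epsilon>0$ and $t>0$,
\[
  \|\ue(t)-\ue_\epsilon(t)\|\le c\,\epsilon^\gamma\big(t+|\De g|(\Omega)\big)^{1-\gamma}.
\]
\item If $\|g\|\le1$, $t\le1$ and $0<\epsilon\le\frac12$, then
\[
  \|\ue(t)-\ue_\epsilon(t)\|\le c\,\epsilon^{\gamma'}
  \begin{cases}|\log\epsilon|^{1/6},&d\le2,\\1,&d\ge3.\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $\dt=t/K\to0$ in \eqref{eq:semi}.

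For (ii), set $t_0=\epsilon^{2\gamma'-1}$. Up to time $t_0$ the error is at most
$c(\epsilon t_0)^{1/2}=c\,\epsilon^{\gamma'}$, by Proposition~\ref{prop:classical}. For $t>t_0$
let $\tilde\ue_\epsilon$ be the regularized flow that starts from $\ue(t_0)$ at time $t_0$. By
the contraction property, $\|\ue_\epsilon(t)-\tilde\ue_\epsilon(t)\|\le c\,\epsilon^{\gamma'}$.
The new datum satisfies $\|\ue(t_0)\|\le1$ and $\Psi_0(\ue(t_0))\le1/t_0$. If $d\ge3$, then
$t_0=\epsilon^{1/(2d-1)}$ and (i) gives
\[
  \|\ue(t)-\tilde\ue_\epsilon(t)\|\le c\,\epsilon^{\frac{d+1}{2d}}t_0^{-\frac{d-1}{2d}}
  =c\,\epsilon^{\frac d{2d-1}}.
\]
If $d\le2$, let $\dt\to0$ in \eqref{eq:semiLambda} and \eqref{eq:Lambda}. The same difference is
then bounded by $c\,\epsilon^{2/3}(\log(2+1/t_0))^{1/6}$.
\end{proof}

\section{Optimality of the Exponents}
\label{sec:sharp}
Two different mechanisms limit the order of convergence. The first is a flat step in a monotone
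profile, and gives $2/3$. The second is a long and thin facet, and gives the exponents that
depend on $d$.

\subsection{A Flat Step}
\label{sub:step}
Let $\Omega=(-2,2)$. Let $g\in\calC^\infty(\bar\Omega)$ be odd and nondecreasing, with $g=0$ on
$[-1,1]$ and $\int_1^2g>0$.

\begin{proposition}[Lower bound of order $2/3$]
\label{prop:step}
If $0<\epsilon\le T=t^K<\int_1^2g$, then
\[
  \max_{k\le K}\|u^k-u^k_\epsilon\|\ge\tfrac1{12}\epsilon^{2/3}T^{1/3},\qquad
  \max_{t\le T}\|\ue(t)-\ue_\epsilon(t)\|\ge\tfrac1{12}\epsilon^{2/3}T^{1/3}.
\]
\end{proposition}
\begin{proof}
The function $u^k$ is the truncation of $g$ at the heights $\pm\ell_k$, where
$\int_0^2(g-\ell_k)^+=t^k$. Indeed, for these functions $\dt^{-1}\int_{-2}^x(u^k-u^{k-1})$ takes
values in $[0,1]$, vanishes at $x=\pm2$, and equals $1$ on $\{|g|\le\ell_k\}$. This verifies the
optimality condition of \eqref{eq:euler}. In particular $u^k=0$ on $[-1,1]$.

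The function $v^k=u^k_\epsilon$ is smooth and odd. It is nondecreasing, by the maximum principle
for the $x$-derivative of \eqref{eq:strong}. Let $E$ be the first maximum in the statement. For
$|x|<1$, integration of \eqref{eq:strong} gives
\begin{equation}
  \dt\sum_{k=1}^K(1-\bz^k(x))=\int_{-2}^x(u^K-v^K)\le2E.
\label{eq:fluxdefect}
\end{equation}
By monotonicity $v^k(\frac12)\le\sqrt2E$, so $\int_{-1/2}^{1/2}v^k_x\le3E$. Hence $v_x^k\le6E$ on
at least half of $(-\frac12,\frac12)$, and there
\[
  1-\bz^k\ge\frac{1-|\bz^k|^2}2\ge\frac{\epsilon^2}{2(\epsilon^2+36E^2)}.
\]
Integrating \eqref{eq:fluxdefect} over $(-\frac12,\frac12)$ we find
$T\epsilon^2\le8E(\epsilon^2+36E^2)$. As $\epsilon\le T$, the ratio $y=E/(T\epsilon^2)^{1/3}$
satisfies $1\le8y+288y^3$, and so $y\ge1/12$. The second bound follows as $\dt\to0$.
\end{proof}

The example extends to $(-2,2)^d$ by taking $g$ to depend on $x_1$ only.

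\subsection{A Long Tube}
\label{sub:tube}
We need the hemispherical barriers of Concus and Finn \cite{CF} in the following form.

\begin{lemma}[Barriers]
\label{lem:barrier}
Let $\epsilon\ge0$ and $B=B(x_0,r)\Subset\Omega$. If $g\ge m$ in $B$, then
$\ue_\epsilon(t)\ge m-\epsilon r-td/r$ in $B$. If $g\le m$ in $B$, then
$\ue_\epsilon(t)\le m+\epsilon r+td/r$ in $B$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first claim. Let
\[
  \phi=m-\epsilon r-td/r+\epsilon\sqrt{r^2-|x-x_0|^2}.
\]
The vector $\zeta=-(x-x_0)/r$ is a subgradient of $\sqrt{\epsilon^2+|\cdot|^2}$ at $\GRAD\phi$.
For smooth $v$ and $e=(\phi-v)^+\chi_B$ it follows that
\[
  \Psi_\epsilon(v+e)-\Psi_\epsilon(v)\le\int_B\zeta\SCAL\GRAD e+\int_{\partial B}e
  =\frac dr\int_Be.
\]
The resulting inequality extends to all $v\in L^2\cap BV$, by approximation in energy and lower
semicontinuity. Take $v=\ue_\epsilon(t)$, and $w=v+e$ in \eqref{eq:evi}. We get
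$\frac12\frac{\mathrm d}{\mathrm dt}\|e\|^2=\langle\partial_t\phi-\partial_t\ue_\epsilon,e\rangle\le0$.
Since $e(0)=0$, the claim follows.
\end{proof}

The next datum is a perturbed characteristic function of a tube that fills a fixed fraction of
$\Omega$. Closed tubes are their own Cheeger sets \cite{KLV}; we need a quantitative form of this
fact. The TV flow flattens a small wave on top of the tube in finite time, while the
regularized flow hardly changes it during that time.

\begin{theorem}[Lower bounds in higher dimensions]
\label{thm:tube}
Let $d\ge2$. There is $c>0$, depending on $\Omega$, such that for all small $\epsilon$
\[
  \calE_{BV}(\epsilon)\ge c^{-1}\epsilon^{\frac{d+1}{2d}},\qquad
  \calE_{L^2}(\epsilon)\ge c^{-1}\epsilon^{\frac d{2d-1}}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: The tube and the datum.} For small $R$ take a cubic grid of spacing $8R$, with an
even number of points on each side, in a fixed cube compactly contained in $\Omega$. Take a
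Hamiltonian cycle of the grid and round its corners by quarter circles of radius $2R$. This gives
a closed $\calC^{1,1}$ curve $\Gamma$ of length $L\simeq R^{1-d}$, whose $R$-neighborhood is an
embedded tube in $\Omega$. We parametrize it by arc length $s$, so that $|\Gamma''|\le1/R$.

Let $b\in(0,\frac14]$ be a number that will be fixed in terms of $d$ alone. Put $r=bR$ and
$U=\{x:\dist(x,\Gamma)<r\}$. Write $x\in U$ as $x=\Gamma(s)+ry$, with $y\perp\Gamma'(s)$ and
$|y|<1$. Set
\[
  \varkappa=r\Gamma''(s),\qquad J=1-\varkappa\SCAL y,\qquad\eta=\sqrt{1-|y|^2}.
\]
Then $|\varkappa|\le b$, $J\ge3/4$, $\GRAD s=\Gamma'/J$ and $\diff x=r^{d-1}J\diff y\diff s$.
Define
\begin{gather*}
  \delta=b\epsilon L,\qquad t_*=2(d+1)\delta L,\qquad M=8(\delta+t_*d/r),\\
  \phi=\delta\cos(2\pi s/L)+\epsilon r\eta,\qquad g=(M+\phi)\chi_U.
\end{gather*}
Note that $\epsilon r\le\delta$ and $|\phi|\le2\delta$. In Steps 2--4 the constants depend only
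on $d$, and $\|\cdot\|_U$ is the norm of $L^2(U)$.

\emph{Step 2: Reduction to the tube.} Let $\varrho\in\{0,\epsilon\}$ and let $v$ be the flow with
regularization parameter $\varrho$. Both $U$ and the shell $\{r<\dist(\cdot,\Gamma)<3r\}$ are
unions of balls of radius $r$. By Lemma~\ref{lem:barrier}, for $t\le t_*$ the inner trace of $v$
on $\partial U$ exceeds the outer one by at least $M-3\delta-2t_*d/r\ge M/2$.

Let $\varphi\in BV(U)$ with $|\varphi|\le M/2$ be extended by zero. Adding $\varphi$ to $v$
changes the part of $\Psi_\varrho$ carried by $\partial U$ by exactly $\int_{\partial U}\varphi$.
Define, on $U$,
\[
  w_\varrho=v-M+\frac{d-1}r\,t,\qquad
  \calF_\varrho(w)=\int_U\sqrt{\varrho^2+|\De w|^2}+\int_{\partial U}w-\frac{d-1}r\int_Uw.
\]
Then $w_\varrho(0)=\phi$, and \eqref{eq:evi} gives, for a.e.\ $t\le t_*$,
\begin{equation}
  \int_U\partial_tw_\varrho\,(w_\varrho-w)\le\calF_\varrho(w)-\calF_\varrho(w_\varrho)
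\label{eq:tubeevi}
\end{equation}
whenever $w\in BV(U)$ and $|w-w_\varrho|\le M/2$. By convexity, \eqref{eq:tubeevi} holds for all
bounded $w\in BV(U)$.

\emph{Step 3: The regularized flow moves little.} Let $\zeta=-y+\eta^2\varkappa/(2J)$. This field
is orthogonal to $\Gamma'$, equals $-y$ on $\partial U$, and satisfies
$\GRAD_y\SCAL(J\zeta)=-(d-1)J$. Integration by parts in each cross-section shows that, for
$w\in W^1_1(U)$,
\begin{equation}
  \calF_\varrho(w)=\int_U\Big(\sqrt{\varrho^2+|\GRAD w|^2}-\zeta\SCAL\GRAD w\Big).
\label{eq:calibration}
\end{equation}
The lower bounds that we derive from \eqref{eq:calibration} extend to $BV(U)$ by approximation
in energy, under which traces converge. We compute
\[
  1-|\zeta|^2=\eta^2\Big(1+\frac{\varkappa\SCAL y}J-\frac{\eta^2|\varkappa|^2}{4J^2}\Big)
  \ge\frac{\eta^2}2,\qquad
  \sqrt{1-|\zeta|^2}\ge\eta+\frac{\eta\,\varkappa\SCAL y}{2J}-cb^2.
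\]
The Cauchy--Schwarz inequality in \eqref{eq:calibration} gives
$\calF_\epsilon(w)\ge\epsilon\int_U\sqrt{1-|\zeta|^2}$ for all $w$. On the other hand,
$\GRAD\phi=-\epsilon y/\eta+\beta\Gamma'$ with $|\beta|\le cb\epsilon$, so that
\[
  \sqrt{\epsilon^2+|\GRAD\phi|^2}-\zeta\SCAL\GRAD\phi
  \le\frac\epsilon\eta+cb^2\epsilon-\frac{\epsilon|y|^2}\eta
  +\frac{\epsilon\eta\,\varkappa\SCAL y}{2J}
  \le\epsilon\sqrt{1-|\zeta|^2}+cb^2\epsilon.
\]
Thus $\calF_\epsilon(\phi)-\inf\calF_\epsilon\le cb^2\epsilon|U|$. Taking $w=\phi$ in
\eqref{eq:tubeevi} we obtain
\begin{equation}
  \|w_\epsilon(t)-\phi\|_U^2\le cb^2\epsilon|U|t_*\le cb\,\delta^2|U|\qquad\forall t\le t_*.
\label{eq:slow}
\end{equation}

\emph{Step 4: The TV flow moves.} Let $\zeta_1=-\frac12\sin(2\pi s/L)\,\eta^2\Gamma'$. This
Lipschitz field vanishes on $\partial U$, and $|\zeta+\zeta_1|^2\le|\zeta|^2+\eta^4/4\le1$. By
\eqref{eq:calibration},
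\[
  \calF_0(w)\ge\int_U\xi w,\qquad\xi=-\DIV\zeta_1=\frac\pi L\cos(2\pi s/L)\frac{\eta^2}J.
\]
The mean of $\eta^2$ over the unit ball of $\Real^{d-1}$ is $2/(d+1)$. Hence
\[
  \int_U\xi\phi=\frac{\pi\delta|U|}{(d+1)L},\qquad|\xi|\le\frac{2\pi}L.
\]
Suppose that $\|w_0(t)-\phi\|_U\le\delta|U|^{1/2}/(4(d+1))$ for all $t\le t_*$. Then
$\calF_0(w_0(t))\ge\pi\delta|U|/(2(d+1)L)$, and \eqref{eq:tubeevi} with $w=0$ gives
\[
  \pi\delta^2|U|\le\int_0^{t_*}\calF_0(w_0)\diff t\le\tfrac12\|\phi\|_U^2\le2\delta^2|U|,
\]
a contradiction. Now fix $b$ so small that the factor $cb$ in \eqref{eq:slow} is at most
$(8(d+1))^{-2}$. Since $\ue-\ue_\epsilon=w_0-w_\epsilon$ on $U$, we conclude that
\[
  \max_{t\le t_*}\|\ue(t)-\ue_\epsilon(t)\|\ge\frac{\delta|U|^{1/2}}{8(d+1)}.
\]

\emph{Step 5: Choice of $R$.} With constants that now depend on $\Omega$, we have $|U|\simeq1$,
so the error is at least $c^{-1}\epsilon R^{1-d}$. Moreover,
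\[
  t_*\le c\,\epsilon R^{2-2d},\qquad\|g\|_{L^\infty}\le2M\le c\,\epsilon R^{1-2d},\qquad
  |\De g|(\Omega)\le cM/R\le c\,\epsilon R^{-2d}.
\]
Let $C$ be a large constant and $\epsilon$ small. The choice $R=C\epsilon^{1/(2d)}$ gives
$t_*\le1$, $\|g\|\le1$ and $|\De g|(\Omega)\le1$, which proves the first bound. The choice
$R=C\epsilon^{1/(2d-1)}$ gives $t_*\le1$ and $\|g\|\le1$, which proves the second.
\end{proof}

Theorem~\ref{thm:flow}, Proposition~\ref{prop:step} and Theorem~\ref{thm:tube} together prove
\eqref{eq:main}. The data in Theorem~\ref{thm:tube} are uniformly bounded, so an additional
$L^\infty$-bound on $g$ does not change the exponents. We do not know whether the logarithm in
\eqref{eq:main} is necessary.

\begin{remark}[Choice of the regularization parameter]
Let $d\le3$ and $g\in L^2(\Omega)\cap BV(\Omega)$. The Euler scheme for the TV flow has error
$\calO(\dt^{1/2})$ \cite{NSV,Rulla}. With Theorem~\ref{thm:semi} this gives
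\[
  \max_{t^k\le T}\|\ue(t^k)-u^k_\epsilon\|=\calO(\dt^{1/2}+\epsilon^{2/3}),
\]
with no relation between $\dt$ and $\epsilon$. On a quasi-uniform mesh of size $h$, a function
with jumps cannot in general be approximated in $L^2$ to better than $\calO(h^{1/2})$. The
regularization error stays at that level for $\epsilon=h^{3/4}$ and, by
Proposition~\ref{prop:step}, for no smaller power of $h$ in general. As far as this error is
concerned, the scalings $\epsilon=h$ and $\epsilon=h^2$ compared in \cite{BNS} are smaller than
necessary. The error of the space discretization itself is not estimated here.
\end{remark}

\section{Total Variation Minimization}
\label{sec:ROF}
Since Theorem~\ref{thm:semi} places no restriction on the time step, it also applies to the
denoising model of Rudin, Osher and Fatemi \cite{ROF} and to its regularization by Acar and Vogel
\cite{AV}. For $\alpha>0$ and $\epsilon\ge0$ let $\xi_\epsilon$ be the minimizer of
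$\Psi_\epsilon(w)+\frac\alpha2\|w-g\|^2$.

\begin{corollary}[Regularization error of minimizers]
Let $\Omega$ be admissible and $g\in L^2(\Omega)\cap BV(\Omega)$. Then
\[
  \|\xi_0-\xi_\epsilon\|\le c\,\epsilon^\gamma\big(\alpha^{-1}+|\De g|(\Omega)\big)^{1-\gamma}.
\]
For $d\le3$ the exponent $\gamma=2/3$ cannot be increased, even for a fixed smooth $g$ on a cube.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:semi} and Proposition~\ref{prop:step} with $K=1$ and $\dt=\alpha^{-1}$.
\end{proof}

\begin{remark}[Higher dimensions and capillarity]
For $d\ge4$ we do not claim that $\gamma$ is optimal at fixed $\alpha$, because the example of
\S\ref{sub:tube} lives on a time scale that shrinks with $\epsilon$. The function
$\xi_\epsilon/\epsilon$ solves a prescribed mean curvature equation with gravity constant
$\alpha\epsilon$. The related limit of capillary surfaces under vanishing gravity was studied by
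Tam \cite{Tam}.
\end{remark}

\end{document}
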